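# A short proof of the dispersive estimate for attractive Coulomb-like potentials on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshiya and Taira proved the $L^1\to L^\infty$ dispersive estimate for one-dimensional Schrödinger operators with negative potentials of size $\langle x\rangle^{-\mu}$, $0<\mu<2$. We give a short, self-contained proof. As a function of the energy, the Green function is a sum of at most two waves, each with a concave phase and an amplitude of bounded variation. The classical van der Corput lemma then applies. The same argument covers potentials that are negative only near infinity.

## 1. Introduction

Let $P=-\partial_x^2+V$ on $L^2(\mathbb R)$, and let $E_{\rm ac}(P)$ be the projection onto its absolutely continuous subspace. Write $\langle x\rangle=(1+x^2)^{1/2}$.

**Theorem.** *Let $0<\mu<2$ and $V=V_0-q$, where $q\in C^3(\mathbb R)$ and $V_0\in C^1(\mathbb R)$ are real and, for some $C_0>0$,*
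$$
q(x)\ge C_0^{-1}\langle x\rangle^{-\mu},\qquad
|q^{(j)}(x)|\le C_0\langle x\rangle^{-\mu-j}\quad(0\le j\le3),\qquad
|V_0^{(j)}(x)|\le C_0\langle x\rangle^{-2-j}\quad(j=0,1).
$$
*Then there is a constant $C=C(\mu,C_0)$ such that*
$$
\|e^{-itP}E_{\rm ac}(P)\|_{L^1\to L^\infty}\le C|t|^{-1/2}\qquad\text{for all }t\ne0. \tag{1}
$$

### Previous results

For short-range potentials, (1) is due to Weder [W], Goldberg and Schlag [GS], and Egorova, Kopylova, Marchenko and Teschl [EKMT]. These results require at least $\langle x\rangle V\in L^1$, which fails here. For slowly decaying potentials, Yafaev [Y] obtained low-energy asymptotics and local time decay.

The case $V_0=0$ of the Theorem is the main result of Hoshiya and Taira [HT, Theorem 1.3]. They state it for smooth $V$ and remark that three derivatives suffice. To our knowledge, theirs is the only previous proof. The later paper [GJZ] treats the exact Coulomb potential in three dimensions, using its explicit Green function.

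Hoshiya and Taira also outline an extension [HT, Theorem 5.2] in which the lower bound on $-V$ is assumed only outside a compact set. This too is a case of the Theorem. Choose $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on that set, and put $q=\chi-(1-\chi)V$ and $V_0=\chi(1+V)$.

### What is new

Our contribution is the proof. From [HT] we keep the general plan of combining Liouville–Green solutions with Stone's formula, the lower bound on the Wronskian, and the device of bounding integrals from below by their part over $[x/2,x]$. Three changes remove most of the remaining work.

1. **The amplitudes need only have bounded variation.** We start the Liouville coordinate at the point where the solution is evaluated. The oscillating factors in the Volterra series are then independent of the energy, and one application of Tonelli's theorem bounds the variation. This replaces the symbol estimates of [HT, §3]. The algebra of functions of bounded variation plays the role of the Wiener algebra in [GS, EKMT].

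2. **Only the direct and the reflected wave appear.** We use the expansion of each Jost solution only on its own half-line. Every phase is then an integral of $\sqrt{E+q}$ against a nonnegative weight. The phase with competing signs, which needs an extra decay estimate and a separate argument in [HT, §4.2], never arises.

3. **We integrate in the energy $E$ rather than in $\sqrt E$.** The phases are concave in $E$, and the quartic degeneracy at zero disappears. A single inequality, valid at all energies, replaces the two stationary phase lemmas of [HT, §2] and the high- and low-energy analysis of [HT, §4.1].

The perturbation $V_0$ only adds one term to formula (3) below, so the extension needs no separate argument.

### Notation and standard facts

Constants in $\lesssim$ depend only on $\mu$ and $C_0$. The Wronskian is $[f,g]=fg'-f'g$. For an interval $J$, put
$$\|g\|_{BV(J)}=\sup_J|g|+\operatorname{Var}_Jg .$$
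This norm is submultiplicative, and $\operatorname{Var}_J(1/g)\le\operatorname{Var}_Jg$ if $|g|\ge1$.

Besides Stone's formula and Weyl's theorem on the essential spectrum [T], we quote two textbook facts.

**Green's function** [T, §9.2]. Let $V$ be real, bounded and continuous, and let $\operatorname{Im}z>0$. Let $f_\pm$ be nonzero solutions of $-f''+Vf=zf$ that are square integrable near $\pm\infty$. Then $[f_+,f_-]\neq0$, and $(P-z)^{-1}$ has the kernel
$$
G(z;x,y)=G(z;y,x)=\frac{f_+(x)f_-(y)}{[f_+,f_-]},\qquad x\ge y. \tag{2}
$$

**Van der Corput's lemma** [S, Ch. VIII, §1.2]. Let $\phi$ be smooth and real on a compact interval $J$, with $\phi'$ monotone. Let $k\in\{1,2\}$ and suppose $|\phi^{(k)}|\ge\Lambda>0$ on $J$. Then, for continuous $g$ and with an absolute constant $C$,
$$
\Big|\int_Je^{i\phi}g\Big|\le C\Lambda^{-1/k}\|g\|_{BV(J)}.
$$
(The case of general $g$ follows from the case $g=1$ by Stieltjes integration by parts.)

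## 2. Jost solutions

For $z\in\Omega=\{\operatorname{Re}z>0,\ \operatorname{Im}z\ge0\}$ put
$$
p(x,z)=\sqrt{z+q(x)},\qquad \theta(x,z)=\int_0^xp(s,z)\,ds,
$$
using principal branches. Then $\operatorname{Im}p\ge0$ and $|p|^2\ge q$. We write $E$ for real $z>0$, and often omit this argument.

**Lemma 1.** *For $z\in\Omega$, the equation $-f''+Vf=zf$ has solutions*
$$f_\pm=p^{-1/2}e^{\pm i\theta}a_\pm$$
*with the following properties, where $b_\pm=p^{-1}\partial_xa_\pm$.*

*(i) The functions $a_\pm,b_\pm$ are bounded and continuous on $\mathbb R\times\Omega$. As $x\to\pm\infty$, we have $a_\pm\to1$ and $b_\pm\to0$.*

*(ii) Uniformly for $\pm x\ge0$,*
$$\|a_\pm(x,\cdot)\|_{BV(0,\infty)}+\|b_\pm(x,\cdot)\|_{BV(0,\infty)}\lesssim1 .$$

*Proof.* The hypotheses are invariant under $x\mapsto-x$, so we treat $f_+$ and drop the subscript.

(i) This is the classical Liouville–Green construction [O, Ch. 6], [Y]. Substituting $f=p^{-1/2}e^{i\theta}a$ and $b=a'/p$ turns the equation into $b'=p\,(Ua-2ib)$, where
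$$
U=\frac{V_0}{p^2}-p^{-3/2}\big(p^{-1/2}\big)''=\frac{V_0}{p^2}+\frac{q''}{4p^4}-\frac{5(q')^2}{16p^6}. \tag{3}
$$
Since $p^2=z+q$ and $|q^{(j)}|\lesssim|p|^2\langle x\rangle^{-j}$ for $j\le3$,
$$
|U|+\langle x\rangle|\partial_xU|+|p|^2|\partial_zU|\lesssim|p|^{-2}\langle x\rangle^{-2}. \tag{4}
$$
In particular $|pU|\le\omega(x):=C\langle x\rangle^{\mu/2-2}$ for all $z\in\Omega$. As $\mu<2$, the number $M=\int_{\mathbb R}\omega$ is finite.

Let $D(\zeta)=(e^{2i\zeta}-1)/(2i)$, so that $|D(\zeta)|\le1$ for $\operatorname{Im}\zeta\ge0$. With $s_0=x$, define
$$
a(x)=1+\sum_{n\ge1}\int_{x<s_1<\dots<s_n}\prod_{j=1}^nD\big(\theta(s_j)-\theta(s_{j-1})\big)\,(pU)(s_j)\;ds_1\cdots ds_n. \tag{5}
$$
The $n$-th term is at most $(\int_x^\infty\omega)^n/n!$ in modulus. So the series converges uniformly, and
$$
a(x)=1+\int_x^\infty D\big(\theta(s)-\theta(x)\big)(pUa)(s)\,ds .
$$
Differentiating gives
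$$
b(x)=-\int_x^\infty e^{2i(\theta(s)-\theta(x))}(pUa)(s)\,ds, \tag{6}
$$
and differentiating again gives $b'=p\,(Ua-2ib)$, as required. Boundedness, continuity and the limits follow from the majorant $\omega$ and dominated convergence.

(ii) Fix $x\ge0$. For $E>0$ and $\tau\ge0$, define $s=s(\tau,E)\ge x$ and $W_E(\tau)$ by
$$
\tau=\int_x^sp(r,E)\,dr,\qquad W_E(\tau)=U\big(s(\tau,E),E\big).
$$
At fixed $E$ we have $d\tau=p\,ds$, so $\|W_E\|_{L^1(0,\infty)}\le M$. With $\tau_0=0$, formula (5) becomes
$$
a(x,E)=1+\sum_{n\ge1}\int_{0<\tau_1<\dots<\tau_n}\prod_{j=1}^nD(\tau_j-\tau_{j-1})\,W_E(\tau_j)\;d\tau_1\cdots d\tau_n .
$$
The energy now enters only through $W_E$. Using $|D|\le1$, then symmetry in the $\tau_j$, and then telescoping the difference of products, we get
$$
\begin{aligned}
|a(x,E)-a(x,E')|
&\le\sum_{n\ge1}\frac1{n!}\int_{(0,\infty)^n}\Big|\prod_jW_E(\tau_j)-\prod_jW_{E'}(\tau_j)\Big|\,d\tau_1\cdots d\tau_n\\
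&\le\sum_{n\ge1}\frac{nM^{n-1}}{n!}\|W_E-W_{E'}\|_{L^1}
=e^M\|W_E-W_{E'}\|_{L^1}.
\end{aligned}
$$
By (6), $b(x,E)$ is given by the same series with the constant term removed and $D(\tau_1)$ replaced by $-e^{2i\tau_1}$. It therefore satisfies the same inequality. Summing over partitions of the energy axis gives
$$
\operatorname{Var}a(x,\cdot)+\operatorname{Var}b(x,\cdot)\le2e^M\int_0^\infty\!\!\int_0^\infty|\partial_EW_E(\tau)|\,d\tau\,dE. \tag{7}
$$

For $0\le r\le s$ we have $q(r)\gtrsim q(s)$, and hence $p(r)\gtrsim p(s)$. Implicit differentiation at fixed $\tau$ therefore gives
$$
|\partial_Es|=\frac1{2p(s)}\int_x^s\frac{dr}{p(r)}\lesssim\frac{s}{p(s)^2}.
$$
By the chain rule and (4), $|\partial_EW_E(\tau)|\lesssim p(s)^{-4}\langle s\rangle^{-2}$. Now substitute $d\tau=p\,ds$ and use Tonelli's theorem. The right side of (7) is at most a constant times
$$
\int_x^\infty\langle s\rangle^{-2}\int_0^\infty\frac{dE}{(E+q(s))^{3/2}}\,ds
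=2\int_x^\infty\frac{ds}{\langle s\rangle^{2}\sqrt{q(s)}}
\lesssim\int_0^\infty\langle s\rangle^{\mu/2-2}\,ds\lesssim1. \qquad\blacksquare
$$

## 3. The Green function

**Lemma 2.** *The kernel $G(z;x,y)$ extends continuously to $\Omega\times\mathbb R^2$. Let $x\ge|y|$ and $\kappa=\langle x\rangle^{-\mu}$. Then $E\mapsto G(E;x,y)$ is a sum of at most two terms $g(E)e^{iS(E)}$, where $g$ is continuous, $S$ is smooth and real, and*
$$
\|g\|_{BV[E,\infty)}\le K(E+\kappa)^{-1/2},\qquad 0\le S'(E)\le-K(E+\kappa)S''(E) \tag{8}
$$
*for all $E>0$. The constant $K>0$ depends only on $\mu$ and $C_0$.*

*Proof.* **Wronskians.** For $E>0$, the conjugates $\overline{f_\pm}$ are also solutions. Wronskians of solutions are constant, so letting $x\to\pm\infty$ gives
$$
[f_\pm,\overline{f_\pm}]=\mp2i|a_\pm|^2+a_\pm\overline{b_\pm}-b_\pm\overline{a_\pm}=\mp2i .
$$
Thus $f_+$ and $\overline{f_+}$ are independent, and we can write
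$$f_-=A\,\overline{f_+}+Bf_+ .$$
Inserting this in $[f_-,\overline{f_-}]=2i$ gives $|A|^2-|B|^2=1$, so $|A|\ge1$. Evaluating two more Wronskians at $x=0$, we find
$$
\begin{aligned}
-2iA&=[f_+,f_-]=\big(-2ia_+a_-+a_+b_--b_+a_-\big)\big|_{x=0},\\
-2iB&=[f_-,\overline{f_+}]=\big(a_-\overline{b_+}-b_-\overline{a_+}\big)\big|_{x=0}.
\end{aligned}
$$
By Lemma 1 and $|A|\ge1$, the functions $A$, $B$ and $1/A$ are continuous and have $BV(0,\infty)$ norms $\lesssim1$.

**The two waves.** If $z\in\Omega$ and $\operatorname{Im}z>0$, then $\inf_x\operatorname{Im}p>0$ because $q$ is bounded. So $f_\pm$ decays exponentially at $\pm\infty$, and (2) applies. The denominator in (2) is continuous on $\Omega$ and equals $-2iA\ne0$ on $(0,\infty)$. Hence $G$ extends continuously, and
$$G(E;x,y)=\frac i{2A}f_+(x)f_-(y),\qquad x\ge y.$$

Now let $x\ge|y|$ and put $\rho=(p(x)p(y))^{-1/2}$. If $y\le0$, the last formula reads
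$$
G=\frac{i\rho}2\,\frac{a_+(x)a_-(y)}{A}\,e^{i(\theta(x)-\theta(y))}. \tag{9}
$$
If $y>0$, we substitute $f_-=A\overline{f_+}+Bf_+$ and obtain
$$
G=\frac{i\rho}2\,a_+(x)\overline{a_+(y)}\,e^{i(\theta(x)-\theta(y))}
+\frac{i\rho}2\,\frac BA\,a_+(x)a_+(y)\,e^{i(\theta(x)+\theta(y))}. \tag{10}
$$
To check (8), note that the two-sided bound on $q$ gives
$$
p(s)^2\gtrsim E+\kappa\quad\text{for }|s|\le x,\qquad\quad
p(s)^2\lesssim E+\kappa\quad\text{for }x/2\le s\le x. \tag{11}
$$

**Amplitudes.** In (9) and (10), $a_+$ is evaluated only on $[0,\infty)$ and $a_-$ only on $(-\infty,0]$. By Lemma 1(ii), each amplitude is $\rho$ times a function with $BV(0,\infty)$ norm $\lesssim1$. The factor $\rho$ is positive and decreasing in $E$, so (11) gives
$$\|\rho\|_{BV[E,\infty)}\le2\rho(E)\lesssim(E+\kappa)^{-1/2}.$$
This proves the first part of (8).

**Phases.** Each phase has the form $S(E)=\int_{-x}^xp(s,E)\,m(s)\,ds$, where
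$$m=\mathbf 1_{[y,x]}\qquad\text{or, when } y>0,\qquad m=\mathbf 1_{[0,x]}+\mathbf 1_{[0,y]} .$$
Put $L=\int m$, so that $L\le2x$. Either $m$ is supported in $[x/2,x]$, or $m\ge1$ on that interval. In both cases $\int_{x/2}^xm\ge L/4$. Hence, by (11),
$$
0\le S'=\frac12\int\frac mp\,ds\lesssim\frac{L}{(E+\kappa)^{1/2}},\qquad
-S''=\frac14\int\frac m{p^3}\,ds\gtrsim\frac{L}{(E+\kappa)^{3/2}}.
$$
This proves the second part of (8). $\blacksquare$

## 4. The oscillatory integral

**Lemma 3.** *Let $g$ be continuous and let $S$ be smooth and real on $(0,\infty)$. Suppose that (8) holds for some $\kappa,K>0$. Then, for every compact interval $I\subset(0,\infty)$ and every $t\neq0$,*
$$
\Big|\int_Ie^{i(S(E)-tE)}g(E)\,dE\Big|\le C_K|t|^{-1/2},
$$
*where $C_K$ depends only on $K$.*

*Proof.* The part of $I$ where $E+\kappa<|t|^{-1}$ contributes at most
$$K\int_0^{1/|t|}r^{-1/2}\,dr=2K|t|^{-1/2}.$$
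So we may assume that $E+\kappa\ge|t|^{-1}$ on $I$, and hence that $\|g\|_{BV(I)}\le K|t|^{1/2}$.

Let $\phi=S-tE$. By (8), $\phi'$ is nonincreasing. The part of $I$ where $|\phi'|\ge|t|/2$ therefore consists of at most two intervals. By van der Corput's lemma with $k=1$, each contributes at most $C|t|^{-1}\cdot K|t|^{1/2}$.

The rest of $I$, if not empty, is an interval with endpoints $\alpha\le\beta$. On it $|S'-t|\le|t|/2$, so $S'=|S'|\ge|t|/2$, and (8) gives
$$
-\phi''(E)\ge\frac{|t|}{2K(E+\kappa)}.
$$
Integrating this inequality, we get
$$
|t|\ge\phi'(\alpha)-\phi'(\beta)\ge\frac{|t|}{2K}\log\frac{\beta+\kappa}{\alpha+\kappa}.
$$
Thus $\beta+\kappa\le e^{2K}(\alpha+\kappa)$, and on $[\alpha,\beta]$ we have
$$|\phi''|\ge\Lambda:=\frac{|t|}{2Ke^{2K}(\alpha+\kappa)}.$$
By van der Corput's lemma with $k=2$, this interval contributes at most
$$C\Lambda^{-1/2}\cdot K(\alpha+\kappa)^{-1/2}\le C_K|t|^{-1/2}. \qquad\blacksquare$$

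## 5. Proof of the Theorem

Let $u,w\in C_c(\mathbb R)$. The kernel of $(P-\bar z)^{-1}$ is $\overline{G(z;x,y)}$, and $G$ is continuous up to $(0,\infty)$. By Stone's formula, the spectral measure of $P$ associated with $w$ and $u$ is absolutely continuous on $(0,\infty)$, with density
$$
\frac1\pi\iint\overline{w(x)}\,\operatorname{Im}G(E;x,y)\,u(y)\,dx\,dy .
$$
Since $C_c(\mathbb R)$ is dense in $L^2$, the spectrum of $P$ in $(0,\infty)$ is purely absolutely continuous. Since $V\to0$ at infinity, Weyl's theorem shows that the spectrum in $(-\infty,0]$ is countable. Therefore $E_{\rm ac}(P)=\mathbf 1_{(0,\infty)}(P)$.

For a compact interval $I\subset(0,\infty)$, put
$$
F_I(t;x,y)=\int_Ie^{-itE}G(E;x,y)\,dE .
$$
Lemmas 2 and 3 give $|F_I(t;x,y)|\lesssim|t|^{-1/2}$ for $x\ge|y|$ and $t\ne0$, uniformly in $I$. This bound extends to all $x,y$. Indeed, $G$ is symmetric in $x$ and $y$, and $G(E;-x,-y)$ is the Green function of the reflected potential, which satisfies the same hypotheses.

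By the formula for the density, $e^{-itP}\mathbf 1_I(P)$ has the kernel
$$\frac1{2\pi i}\Big(F_I(t;x,y)-\overline{F_I(-t;x,y)}\Big).$$
Hence
$$
|\langle w,e^{-itP}\mathbf 1_I(P)u\rangle|\lesssim|t|^{-1/2}\|w\|_{L^1}\|u\|_{L^1}.
$$
Take $I=[1/N,N]$ and let $N\to\infty$. Then $\mathbf 1_I(P)\to E_{\rm ac}(P)$ strongly, and (1) follows by duality and density. $\blacksquare$

## References

[EKMT] I. Egorova, E. Kopylova, V. Marchenko and G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, Russian Math. Surveys 71 (2016), 391–415; arXiv:1411.0021.

[GJZ] X. Gao, Q. Jia and J. Zhang, *Sharp dispersive estimates for the Schrödinger equation with an attractive Coulomb potential*, arXiv:2609.13639 (2026).

[GS] M. Goldberg and W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004), 157–178.

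[HT] A. Hoshiya and K. Taira, *Dispersive estimates for Schrödinger operators with negative Coulomb-like potentials in one dimension*, arXiv:2603.29731 (2026).

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[T] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., American Mathematical Society, 2014.

[W] R. Weder, *$L^p$–$L^{p'}$ estimates for the Schrödinger equation on the line and inverse scattering for the nonlinear Schrödinger equation with a potential*, J. Funct. Anal. 170 (2000), 37–68.

[Y] D. R. Yafaev, *The low energy scattering for slowly decreasing potentials*, Comm. Math. Phys. 85 (1982), 177–196.
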